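\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\J{\mathbb{J}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\fs{\mathfrak{s}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\xo}{\vec{X}}
\newcommand{\St}[1]{(\mathrm{St}_{#1})}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A sharp form of the Da Prato--Grisvard theorem]
{A sharp form of the Da Prato--Grisvard theorem and its converse}
\author{Claude}
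\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\in[1,\infty]$ we determine all interpolation functors $F$ with the following property: whenever $-\cA$ generates a bounded analytic semigroup on a Banach space $\cX$, the part of $\cA$ in $F(\cX,D_\cA)$ has $L^p$-maximal regularity on finite intervals. On $D_\cA$, the norm of such a functor must be equivalent to that of a real method whose parameter is a sequence lattice $E$ invariant under the Calder\'on operator, and $E$ must satisfy Stein's martingale inequality in $L^p$. These conditions are also sufficient. For $p=1$ and $p=\infty$ they leave only the weighted parameters of Kr\'ol, Masty{\l}o and Sarnowski. For real methods with a parameter invariant under the Calder\'on operator we also solve the problem for each individual operator: maximal regularity holds if and only if Stein's inequality holds in the restriction of $E$ to an explicit set of scales attached to $\cA$. The same criterion governs the homogeneous estimates on the half-line. Finally, we characterize the inhomogeneous estimates on the half-line and answer a question of the same authors about the Laplacian.
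\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the abstract Cauchy problem
\begin{equation}
u'+Au=f\ \textrm{ on }(0,\tau),\qquad u(0)=0, \tag*{$(CP)_{A,f}$}
\end{equation}
for a closed operator $A$ on a complex Banach space $X$. One says that $A$ has \emph{$L^p$-maximal regularity} ($L^p$-m.r.) if $u'$ and $Au$ belong to $L^p(0,\tau;X)$ whenever $f$ does. This forces $-A$ to generate an analytic semigroup, but the converse fails. At the endpoints $p=\infty$ and $p=1$ even the space $X$ is restricted, by theorems of Baillon \cite{Ba80} and Guerre-Delabri\`ere \cite{GD95}. Criteria for these two cases were found by Kalton and Portal \cite{KP08}. A general account is given in \cite[Chapter 17]{HNVW}.

The theorem of Da Prato and Grisvard \cite{DG75,DG79} removes these obstructions by a change of space. If $-\cA$ generates an analytic semigroup on an arbitrary Banach space $\cX$, then the part of $\cA$ in $(\cX,D_\cA)_{\theta,p}$ has $L^p$-m.r.\ on finite intervals. Estimates on $\R_+$ for the homogeneous part of the norm were obtained in \cite{DHMT}. Kr\'ol, Masty{\l}o and Sarnowski \cite{KMS} took up the question of which other interpolation methods can be used. Their main results, \cite[Theorems 3.1 and 3.3]{KMS}, cover the $K$-method with parameter $L^1_w$ for $p=1$ and $L^\infty_w$ for $p=\infty$, provided that the Hardy operator and its adjoint are bounded on the parameter. Their result for more general functors, \cite[Corollary 4.3]{KMS}, assumes that $\cA$ already has maximal regularity in $\cX$. Our aim is to replace these sufficient conditions by necessary and sufficient ones, for all $p\in[1,\infty]$ and with no a priori restriction on the functor.

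The answer is Theorem \ref{thm functors}. The Da Prato--Grisvard theorem holds for a functor $F$ and an exponent $p$ if and only if there is a sequence lattice $E$, on which the Calder\'on operator is bounded, such that
\[
K_E^\circ(X_0,X_1)\hookrightarrow F(X_0,X_1)\hookrightarrow K_E(X_0,X_1)\qquad\textrm{whenever } X_1\hookrightarrow X_0,
\]
and such that Stein's inequality
\[
\|(\D_n\phi_n)_n\|_{L^p(\R;E)}\le C\|(\phi_n)_n\|_{L^p(\R;E)}
\]
holds. Here $K_E$ is the real method with parameter $E$, $K_E^\circ$ is the closure of $X_1$ in it, and $\D_n$ denotes averaging over the dyadic intervals of length $2^{-n}$. Thus only real methods qualify, and a single diagonal operator on $C([0,1];\ell^1)$ detects this. For $p=1,\infty$, Stein's inequality forces $E$ to be a weighted $\ell^p$ space, so that the parameters of \cite{KMS} are the only possible ones; see Corollary \ref{cor endpoints}. For $1<p<\infty$ the class is independent of $p$ and much larger.

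For real methods we go further and treat each operator separately. Let $\Lambda(\cA)$ be the set of those dyadic scales at which the semigroup satisfies $\|\cT(t)-\cT(2t)\|>1/8$. Theorem \ref{thm mr}(i) says that the part of $\cA$ in $K_E(\cX,D_\cA)$ has $L^p$-m.r.\ on finite intervals if and only if Stein's inequality holds for sequences supported in $\Lambda(\cA)$. No other feature of $\cA$ or of $\cX$ plays a role. Theorem \ref{thm est} gives the same criterion for the homogeneous estimates on $\R_+$. For the full norm on $\R_+$ exactly one more condition is needed, and it does not depend on $E$; see Theorem \ref{thm mr}(ii). It yields a negative answer to the question in \cite[Remark 3.4(c)]{KMS}.

The closest recent work is that of Lorist, van Neerven, Veraar and Weis \cite{LNVW}, who classify the maximal regularity of the multiplier $(2^n)$ on $\ell^q(\ell^r)$ and on $Y(\ell^2)$, for order continuous function spaces $Y$. In their counterexample \cite[Proposition 3.4]{LNVW} an auxiliary coordinate records time. Our test function in Proposition \ref{prop rigid} uses this mechanism in dual form and with arbitrary coefficients. Kalton and Kucherenko \cite{KK10} described operators on real interpolation spaces by a different property, the absolute functional calculus. The constant in Stein's inequality \cite{St70} relative to an unconditional basis was introduced by Qiu \cite{Qi12}, and we use his examples. It should be distinguished from the Stein property of a Banach space studied by van Neerven \cite{vN26}, which fails for $\ell^1$ and $\ell^\infty$. The idempotent in Lemma \ref{lem gap} is a classical device; cf.\ \cite{EM02,BEM03}.

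In Section 5 we apply the results to Orlicz parameters, to the complex method and to the Laplacian. Two limitations should be stated. We do not reduce Stein's inequality for $1<p<\infty$ to a simpler geometric condition; Proposition \ref{prop qiu} shows that convexity and concavity cannot provide one. Also, we give no criterion for one fixed operator and a completely arbitrary functor, a problem which includes the case $X=\cX$.

\section{Preliminaries}

This section collects the tools for the main proofs. Subsections 2.1--2.3 fix the notation and relate our parameters to those of \cite{KMS}. Subsection 2.4 deals with Stein's inequality and Subsection 2.5 with the set $\Lambda(\cA)$. We write $\N=\{0,1,\dots\}$.

\subsection{The maximal regularity}

Throughout, $-\cA$ generates a bounded analytic semigroup $\cT$ on a complex Banach space $(\cX,\|\cdot\|)$. The domain $D(\cA)$ need not be dense; with the graph norm it is denoted by $D_\cA$. We put
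\[
M_k:=\max\Bigl(1,\ \sup_{t>0}\|t^k\cA^k\cT(t)\|\Bigr)<\infty,\qquad Uf(t):=\int_0^t\cT(t-s)f(s)\ud s .
\]
For a Banach space $X\hookrightarrow\cX$, the \emph{part} $A$ of $\cA$ in $X$ is the restriction of $\cA$ to $\{x\in D(\cA)\cap X:\cA x\in X\}$. A \emph{strong solution} of $(CP)_{A,f}$ is a function $u\in W^{1,1}_{loc}([0,\tau);X)$ with $u(0)=0$ which takes values in $D(A)$ and satisfies the equation almost everywhere. The operator $A$ has \emph{$L^p$-m.r.\ on $(0,\tau)$} if for each $f\in L^p(0,\tau;X)$ there is a unique strong solution with $u',Au\in L^p(0,\tau;X)$. Then $u'$ and $Au$ depend continuously on $f$, by the closed graph theorem.

We use the following standard facts; see \cite[Subsections 2.1 and 2.2]{KMS} and \cite{Do00}. One has $\cA\int_0^t\cT(s)x\ud s=x-\cT(t)x$ for all $x\in\cX$. Every strong solution equals $Uf$. If $Uf(t)\in D(\cA)$ a.e.\ and $\cA Uf\in L^1_{loc}([0,\tau);\cX)$, then $Uf$ is a strong solution of $(CP)_{\cA,f}$. Finally, $L^p$-m.r.\ on one interval implies $L^p$-m.r.\ on all finite intervals.

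\subsection{The $K$-method}

Let $\J\subset\ZZ$. Take a norm $\|\cdot\|_E$ on the finitely supported sequences over $\J$ such that $|a|\le|b|$ implies $\|a\|_E\le\|b\|_E$, and extend it to all sequences by
\[
\|a\|_E:=\sup\{\|a\chi_G\|_E: G\subset\J\textrm{ finite}\}.
\]
The Banach space $E$ of sequences with finite norm is called a \emph{sequence lattice over $\J$}. Its norm respects increasing limits, so inequalities for positive operators need only be checked on finitely supported sequences. We write $e_n$ for the unit vectors and $\omega_n:=\|e_n\|_E$. For $\Lambda\subset\J$, $E_\Lambda$ is the lattice over $\Lambda$ of those elements of $E$ which are supported in $\Lambda$. The norms of $\ell^1(\omega)$ and $\ell^\infty(\omega)$ are $\sum_n\omega_n|a_n|$ and $\sup_n\omega_n|a_n|$. Equalities of spaces are understood up to equivalent norms.

A Banach couple $\xo=(X_0,X_1)$ is \emph{ordered} if $X_1\hookrightarrow X_0$. For such a couple let
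\[
K(t,x):=\inf_{z\in X_1}\bigl(\|x-z\|_{X_0}+t\|z\|_{X_1}\bigr),\qquad K_n(x):=K(2^{-n},x),
\]
and $J_n(z):=\max(\|z\|_{X_0},2^{-n}\|z\|_{X_1})$. For a sequence lattice $E$ over $\N$, the space $K_E(\xo)$ consists of all $x\in X_0$ with $\|x\|_{K_E}:=\|(K_n(x))_n\|_E<\infty$. For each $x\in X_0$ we fix decompositions
\begin{equation}\label{decomp}
x=y_n+z_n,\qquad \|y_n\|_{X_0}+2^{-n}\|z_n\|_{X_1}\le 2K_n(x),\qquad n\in\N .
\end{equation}

\subsection{The Calder\'on operator}

Let $\J$ be $\N$ or $\ZZ$. Put $(\tau_ja)_n:=a_{n+j}$, where $a_m:=0$ for $m\notin\J$, and
\[
(\Omega a)_n:=\sum_{m\in\J}\min(1,2^{m-n})a_m,\qquad\textrm{that is,}\qquad\Omega=\sum_{j\in\ZZ}\min(1,2^j)\tau_j .
\]
We call a sequence lattice $E$ over $\J$ \emph{admissible} if $\Omega$ is bounded on $E$. If $\J=\N$, then $(2^{-n})_n=\Omega e_0\in E$, so $X_1\hookrightarrow K_E(\xo)\hookrightarrow X_0$. We denote by $K_E^\circ(\xo)$ the closure of $X_1$ in $K_E(\xo)$.

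\begin{lemma}\label{lem shifts}
Let $E$ be admissible. Then the following statements hold.
\begin{itemize}
\item[(i)] $\sum_{j\in\ZZ}\min(1,2^j)\|\tau_j\|_{\cL(E)}<\infty$. In particular, $2^{-n}\omega_n\to0$ as $n\to\infty$.
\item[(ii)] If $\J=\N$ and $E=\ell^1(\omega)$, then $K^\circ_E(\xo)=K_E(\xo)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S$ be $\tau_1$ or $\frac12\tau_{-1}$. Then $\sum_{j\ge0}S^j\le\Omega$ as matrices with non-negative entries. Taking cubes gives $\binom{j+2}{2}S^j\le\Omega^3$, so $\|S^j\|\le2(j+1)^{-2}\|\Omega\|^3$. Moreover, $2^{-n}e_n=(\frac12\tau_{-1})^ne_0$.

(ii) By \eqref{decomp}, $K_n(y_N)\le2K_N(x)$ for $n\le N$, and $K_n(y_N)\le K_n(x)+2^{N-n+1}K_N(x)$ for $n>N$. Hence $(K_n(y_N))_n\le2\Omega\bigl((K_m(x)\chi_{\{m\ge N\}})_m\bigr)$. If $x\in K_E(\xo)$, the right-hand side tends to $0$ in $\ell^1(\omega)$ as $N\to\infty$.
\end{proof}

The spaces in \cite{KMS} are normed by $\int_0^\infty t^{-1}K(t,x)w(t)\ud t$ and by $\operatorname{ess\,sup}_{t}t^{-1}K(t,x)w(t)$. We denote them by $K_{L^1_w}(\xo)$ and $K_{L^\infty_w}(\xo)$. The hypothesis made there is that $v=w$, respectively $v=1/w$, satisfies
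\begin{equation}\label{weight}
\int_0^\infty\frac{v(s)}{t+s}\ud s\lesssim v(t)\qquad\textrm{for a.e. }t>0 .
\end{equation}

\begin{lemma}\label{lem weights}
On ordered couples, the methods $K_{L^1_w}$ $($resp.\ $K_{L^\infty_w})$ satisfying this hypothesis are exactly the methods $K_E$ with admissible $E=\ell^1(\omega)$ $($resp.\ $E=\ell^\infty(\omega))$ over $\N$.
\end{lemma}

\begin{proof}
The lattice $\ell^1(\omega)$, respectively $\ell^\infty(\omega)$, is admissible if and only if $v_n=\omega_n$, respectively $v_n=2^n/\omega_n$, satisfies
\begin{equation}\label{dweight}
\sum_n\min(1,2^{m-n})v_n\lesssim v_m\qquad\textrm{for all }m .
\end{equation}
Let $\Delta_n:=[2^{-n-1},2^{-n})$. For a weight $v$ put $v_n:=\int_{\Delta_n}v(t)\ud t/t$, $n\in\ZZ$. For $t\in\Delta_m$ the left-hand sides of \eqref{weight} and \eqref{dweight} are comparable. Thus \eqref{weight} implies \eqref{dweight} over $\ZZ$, as well as $\operatorname{ess\,inf}_{\Delta_n}v\simeq v_n$. The two norms above are therefore equivalent to $\sum_{n\in\ZZ}v_nK_n(x)$ and $\sup_{n\in\ZZ}2^nv_n^{-1}K_n(x)$. The terms with $n<0$ can be omitted. Indeed, $K_n(x)\lesssim K_0(x)$ on an ordered couple, while \eqref{dweight} gives $\sum_{n<0}v_n\lesssim v_0$ and $2^nv_0\lesssim v_n$ for $n<0$.

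Conversely, let $(v_n)$ satisfy \eqref{dweight} over $\N$. Setting $v_n:=2^{n/2}v_0$ for $n<0$ gives \eqref{dweight} over $\ZZ$, and then $v:=\sum_nv_n\chi_{\Delta_n}$ satisfies \eqref{weight}.
\end{proof}

\subsection{The Stein inequality}

Let $\D_n$ be the conditional expectation on $\R$ with respect to the dyadic intervals of length $2^{-n}$. A sequence lattice $E$ over $\Lambda\subset\ZZ$ \emph{satisfies $\St p$}, where $p\in[1,\infty]$, if there is $C$ such that
\begin{equation}\label{stein}
\|(\D_n\phi_n)_{n\in\Lambda}\|_{L^p(\R;E)}\le C\|(\phi_n)_{n\in\Lambda}\|_{L^p(\R;E)}
\end{equation}
for all finitely non-zero families in $L^p(\R)$. It suffices to consider bounded $\phi_n\ge0$. By dilation and translation, neither the property nor the constant changes if $\D_n$ is replaced by $\D_{n+j}$ for a fixed $j$, or if the whole grid is shifted. The property passes to subsets of $\Lambda$ and is unaffected by adding one index.

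Following Qiu \cite[Definition 3.1]{Qi12}, but keeping the order of the indices fixed, we also put
\[
\fs(E):=\sup\ \E\bigl\|(\E(f_n|\cF_n))_{n\in\Lambda}\bigr\|_E .
\]
The supremum is over all probability spaces, all increasing families $(\cF_n)_{n\in\Lambda}$ of $\sigma$-algebras, and all finitely non-zero families with $\|(f_n)_n\|_E\le1$ almost surely. Finally, let
\[
H_n\phi(t):=2^n\int_0^{2^{-n}}\phi(t-r)\ud r .
\]

\begin{proposition}\label{prop stein}
Let $E$ be a sequence lattice over $\Lambda\subset\ZZ$.
\begin{itemize}
\item[(i)] $\St1$ holds if and only if $E=\ell^1(\omega)$, and $\St\infty$ holds if and only if $E=\ell^\infty(\omega)$.
\item[(ii)] If $\St p$ holds for some $p\in[1,\infty]$, then $\fs(E)<\infty$. If $\fs(E)<\infty$, then $\St p$ holds for all $p\in(1,\infty)$.
\item[(iii)] If $\St p$ holds with constant $C$, then for all $j\in\ZZ$ and all measurable $\phi_n\ge0$,
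\[
\bigl\|\,\|(H_{n+j}\phi_n)_n\|_E\bigr\|_{L^p(\R)}\le4C\bigl\|\,\|(\phi_n)_n\|_E\bigr\|_{L^p(\R)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
All families below are supported in a finite set $G\subset\Lambda$, and $n_0:=\min G$, $n_1:=\max G$.

(i) Sufficiency is clear, and always $\sup_n\omega_n|a_n|\le\|a\|_E\le\sum_n\omega_n|a_n|$. For $\phi_n=2^{n_1}a_n\chi_{[0,2^{-n_1})}$ we have $\D_n\phi_n=2^na_n$ on $\Delta_n=[2^{-n-1},2^{-n})$. So $\St1$ gives $\sum_n\omega_n|a_n|\le2C\|a\|_E$. For $\phi_n=a_n\chi_{\Delta_n}$ we have $\D_n\phi_n=a_n/2$ on $[0,2^{-n_1})$. So $\St\infty$ gives $\|a\|_E\le2C\sup_n\omega_n|a_n|$.

(ii) Let $\|\cdot\|_*$ be the dual norm of $E_G$ and let $\av{\cdot}_R$ denote the mean over $R$. For a dyadic interval $Q$ and non-negative families $\phi,\psi$ put
\[
B_Q(\phi,\psi):=\sum_{n\in G}\ \sum_{R\subset Q,\ |R|=2^{-n}}|R|\,\av{\phi_n}_R\av{\psi_n}_R ,
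\]
where $R$ runs over dyadic intervals. If $|Q|=2^{-n_0}$, this equals $\int_Q\sum_n(\D_n\phi_n)\psi_n$.

Assume $\St p$. By duality, the bound $\fs(E)\le2C$ follows from
\begin{equation}\label{bil}
\sum_{n\in G}\E\bigl[\E(f_n|\cF_n)\E(g_n|\cF_n)\bigr]\le2C
\end{equation}
for $f,g\ge0$ with $\|f\|_E\le1$ and $\|g\|_*\le1$ everywhere. By approximation we may assume that the probability space is finite. We may also assume that $\cF_n$ is defined for all integers $n_0\le n\le n_1+1$, the last $\sigma$-algebra being the power set.

Let $Q=[0,2^{-n_0})$. To each dyadic $R\subset Q$ with $|R|=2^{-n}$, $n\le n_1+1$, we attach a random atom $\alpha(R)$ of $\cF_n$. The atom $\alpha(Q)$ is chosen according to $\PP$. Given $\alpha(R)$, the atoms for the two halves $R_-,R_+$ of $R$ are chosen independently according to $\PP(\,\cdot\,|\alpha(R))$. On each $R$ of length $2^{-n_1-1}$, let $\phi$ and $\psi$ be the values of $f$ and $g$ at the point $\alpha(R)$, and let them vanish outside $Q$. For every outcome, \eqref{stein} and H\"older's inequality give $B_Q(\phi,\psi)\le C|Q|$. On the other hand, for $|R|=2^{-n}$,
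\[
\av{\phi_n}_R\av{\psi_n}_R\ge\tfrac14\bigl(\av{\phi_n}_{R_-}\av{\psi_n}_{R_+}+\av{\phi_n}_{R_+}\av{\psi_n}_{R_-}\bigr).
\]
Given $\alpha(R)$, the two factors in each product on the right are independent, with means $\E(f_n|\alpha(R))$ and $\E(g_n|\alpha(R))$. Since $\alpha(R)$ is distributed according to $\PP$, the expectation of the right-hand side is $\frac12\E[\E(f_n|\cF_n)\E(g_n|\cF_n)]$. Summing over $R$ and $n$ gives \eqref{bil}.

Now let $\fs:=\fs(E)<\infty$ and $1<p<\infty$. We use the usual stopping time argument for sparse bounds. The definition of $\fs$, applied on any dyadic $Q$, gives
\begin{equation}\label{local}
B_Q(\phi,\psi)\le\fs\,|Q|\,\bigl\|\,\|\phi\|_E\bigr\|_{L^\infty(Q)}\bigl\|\,\|\psi\|_*\bigr\|_{L^\infty(Q)} .
\end{equation}
Let $Q_i$ be the maximal dyadic subintervals of $Q$ on which the mean of $\|\phi\|_E$ or of $\|\psi\|_*$ exceeds four times its mean over $Q$. Then $\sum_i|Q_i|\le|Q|/2$. Replace $\phi$ and $\psi$ on each $Q_i$ by their means over $Q_i$. The new functions are bounded on $Q$ by $8\av{\|\phi\|_E}_Q$ and $8\av{\|\psi\|_*}_Q$, and their means are unchanged on every dyadic $R\subset Q$ not contained in some $Q_i$. By \eqref{local},
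\[
B_Q(\phi,\psi)\le64\,\fs\,|Q|\av{\|\phi\|_E}_Q\av{\|\psi\|_*}_Q+\sum_iB_{Q_i}(\phi,\psi).
\]
We iterate this estimate; the process ends because $B_R=0$ for $|R|<2^{-n_1}$. The sets $Q\setminus\bigcup_iQ_i$ arising in the iteration are disjoint, and each has at least half the measure of its interval. With $M$ the dyadic maximal operator on $Q$, we obtain
\[
B_Q(\phi,\psi)\le128\,\fs\int_QM(\|\phi\|_E)\,M(\|\psi\|_*)\le128\,\fs\,pp'\,\bigl\|\,\|\phi\|_E\bigr\|_{L^p(Q)}\bigl\|\,\|\psi\|_*\bigr\|_{L^{p'}(Q)} .
\]
Summation over all $Q$ of length $2^{-n_0}$ and duality give $\St p$.

(iii) Shift the grid by $\sigma$, uniformly distributed in $[0,2^{-m_0})$, where $m_0:=n_0+j-1$. For $m\ge m_0$, the average over $\sigma$ of the shifted operators $\D_m$ is the convolution with $2^m(1-2^m|r|)_+$. For $m=n+j-1$ this kernel is at least one quarter of the kernel of $H_{n+j}$. It remains to average \eqref{stein} over $\sigma$.
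\end{proof}

For the Stein property of a Banach space, the analogue of (ii) is proved in \cite[Section 3]{vN26} by inserting additional dyadic generations. This is not available here, since each index carries only one generation.

\subsection{The scales of a generator}\label{sec scales}

We treat two settings at once:
\begin{itemize}
\item[(inh)] $\J=\N$, $\tau=1$, and $|z|:=\|z\|+\|\cA z\|$ for $z\in D(\cA)$;
\item[(hom)] $\J=\ZZ$, $\tau=\infty$, and $|z|:=\|\cA z\|$ for $z\in D(\cA)$.
\end{itemize}
In both, $K(t,x)$, $K_n$ and $J_n$ are defined as before, with $\|\cdot\|$ and $|\cdot|$ in place of the norms of $X_0$ and $X_1$. For a sequence lattice $E$ over $\J$ we put $[x]_E:=\|(K_n(x))_{n\in\J}\|_E$. In the setting (inh) this is the norm of $K_E(\cX,D_\cA)$. We have
\begin{equation}\label{KJ}
K_n(z)\le\min(1,2^{m-n})J_m(z),\qquad z\in D(\cA),
\end{equation}
and, by estimating the two summands in $x=(x-z)+z$ separately,
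\begin{equation}\label{semi}
\|x-\cT(t)x\|+\|t\cA\cT(t)x\|+\|t^2\cA^2\cT(t)x\|\lesssim K(t,x),\qquad x\in\cX,\ t>0 .
\end{equation}

The \emph{set of scales} of $\cA$ is
\[
\Lambda(\cA):=\bigl\{n\in\ZZ:\ \|\cT(t)-\cT(2t)\|>\tfrac18\ \textrm{ for some }t\in[2^{-n},2^{1-n}]\bigr\}.
\]
If $0\ne\lambda\in\sigma(\cA)$ and $t=\log2/\operatorname{Re}\lambda$, then spectral inclusion gives $\|\cT(t)-\cT(2t)\|\ge|e^{-t\lambda}-e^{-2t\lambda}|\ge\frac14$. Hence
\begin{equation}\label{spec}
n\in\Lambda(\cA)\quad\textrm{if}\quad 2^{n-1}\log2\le\operatorname{Re}\lambda\le2^n\log2\ \textrm{ for some }\lambda\in\sigma(\cA).
\end{equation}
Put $\Lambda^*:=\Lambda(\cA)$ in the setting (hom) and $\Lambda^*:=(\Lambda(\cA)\cap\N)\cup\{0\}$ in the setting (inh). The next lemma shows that the $K$-functional is controlled by its values on $\Lambda^*$.

\begin{lemma}\label{lem gap}
There is a constant $C$ such that, for every $x\in\cX$ with $\lim_{t\to0}K(t,x)=0$ and every $n\in\J$,
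\[
K_n(x)\le C\sum_{m\in\Lambda^*}\min(1,2^{m-n})K_m(x).
\]
\end{lemma}

\begin{proof}
We may assume that $n\notin\Lambda^*$. Let $m_-<n<m_+$ be the nearest elements of $\Lambda^*$, with $m_\pm=\pm\infty$ if there is none on that side. Let $\Sigma$ be the union of the intervals $[2^{-m},2^{1-m}]$ over $m_-<m<m_+$. It is an interval with endpoints $2^{1-m_+}$ and $2^{-m_-}$. For $t\in\Sigma$, the operators $V:=\cT(t)$ and $Y:=V-V^2$ satisfy $\|Y\|\le\frac18$.

The power series of $g(z):=((1-4z)^{-1/2}-1)/(2z)$ has radius of convergence $\frac14$. So we can define
\[
P_t:=V+(2V-1)Yg(Y).
\]
Then $2P_t-1=(2V-1)(1-4Y)^{-1/2}$. Since $(2V-1)^2=1-4Y$, the operator $P_t$ is idempotent. These idempotents commute and depend continuously on $t\in\Sigma$ in norm. As $(P_t-P_s)^3=P_t-P_s$, they are locally constant, and hence all equal to one operator $P$. Moreover,
\[
P=\bigl[1+(2V-1)(1-V)g(Y)\bigr]V,\qquad 1-P=\bigl[1-(2V-1)Vg(Y)\bigr](1-V).
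\]
The brackets are functions of $V$ with norms bounded in terms of $M_0$. By \eqref{semi}, $Px\in D(\cA)$ and
\[
\|x-Px\|\lesssim K(t,x),\qquad\|\cA Px\|\lesssim t^{-1}K(t,x)\qquad\textrm{for all }t\in\Sigma .
\]
Taking $t=2^{1-m_+}$ gives $\|x-Px\|\lesssim K_{m_+}(x)$. If $m_+=\infty$, letting $t\to0$ gives $x=Px$. Taking $t=2^{-m_-}$ gives $\|\cA Px\|\lesssim2^{m_-}K_{m_-}(x)$. If $m_-=-\infty$, letting $t\to\infty$ gives $\cA Px=0$, because $K(t,x)\le\|x\|$. In the setting (inh) we have $m_-\ge0$, and so also $\|Px\|\lesssim\|x\|\le2^{m_-}K_{m_-}(x)$. Thus in all cases
\[
K_n(x)\le\|x-Px\|+2^{-n}|Px|\lesssim K_{m_+}(x)+2^{m_--n}K_{m_-}(x),
\]
where a term with an infinite index is omitted.
\end{proof}

\section{Sharp form of the Da Prato--Grisvard theorem}

In this section the generator and the admissible parameter $E$ are fixed. Theorem \ref{thm est} characterizes the estimates for $[\cdot]_E$, and Theorem \ref{thm mr} derives from it the maximal regularity in interpolation spaces.

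\subsection{The homogeneous and inhomogeneous estimates}

\begin{theorem}\label{thm est}
Consider either of the settings {\rm(inh)}, {\rm(hom)}. Let $E$ be an admissible sequence lattice over $\J$, let $\Lambda:=\Lambda(\cA)\cap\J$, and let $p\in[1,\infty]$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a constant $C$ such that, for every $f\in L^1_{loc}([0,\tau);\cX)$ with $[f]_E\in L^p(0,\tau)$, the function $u=Uf$ is a strong solution of $(CP)_{\cA,f}$ and
\begin{equation}\label{est}
\bigl\|[u']_E\bigr\|_{L^p(0,\tau)}+\bigl\|[\cA u]_E\bigr\|_{L^p(0,\tau)}\le C\bigl\|[f]_E\bigr\|_{L^p(0,\tau)} .
\end{equation}
\item[(ii)] There is a constant $C$ such that \eqref{est} holds for all bounded measurable $f$ with bounded support and values in a finite-dimensional subspace of $D(\cA)$.
\item[(iii)] The lattice $E_\Lambda$ satisfies $\St p$.
\end{itemize}
\end{theorem}

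\begin{proof}
By \eqref{KJ}, $[z]_E\le J_0(z)\|\Omega e_0\|_E<\infty$ for $z\in D(\cA)$. So (i) implies (ii).

\smallskip
(iii)$\Rightarrow$(i). The lattice $E_{\Lambda^*}$ also satisfies $\St p$. Extend $f$ by zero outside $(0,\tau)$. Put $g_m:=K_m(f(\cdot))$ for $m\in\Lambda^*$ and $g_m:=0$ otherwise. For $k\in\J$ and $t\in(0,\tau)$ define
\[
v_k(t):=\int_{2^{-k-1}}^{2^{-k}}\cA\cT(r)f(t-r)\ud r,\qquad h_k:=\sum_{m\in\Lambda^*}\min(1,2^{m-k})H_kg_m .
\]
If $[x]_E<\infty$, then $\sum_{m\ge0}K_m(x)<\infty$ by admissibility. So Lemma \ref{lem gap} applies to $f(s)$ for a.e.\ $s$. Together with \eqref{semi} it gives
\begin{equation}\label{dom}
J_k(v_k(t))\lesssim H_k\bigl(K_k(f(\cdot))\bigr)(t)\lesssim h_k(t).
\end{equation}
The sequence $h=(h_k)_k$ can be written as
\[
h=\sum_{j\in\ZZ}\min(1,2^j)\,\tau_j\bigl((H_{m-j}g_m)_{m}\bigr).
\]
By Lemma \ref{lem shifts}(i) and Proposition \ref{prop stein}(iii),
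\begin{equation}\label{hbound}
\bigl\|\,\|h\|_E\bigr\|_{L^p(0,\tau)}\lesssim\bigl\|[f]_E\bigr\|_{L^p(0,\tau)} .
\end{equation}

Let $m\in\J$ and $t<2^{-m}$. Then $v_k(t)=0$ for $k<m$, and by \eqref{dom},
\[
\sum_{k\in\J}\|v_k(t)\|\lesssim(\Omega h(t))_m\le\omega_m^{-1}\|\Omega\|\,\|h(t)\|_E .
\]
Thus $\sum_kv_k(t)$ converges absolutely for a.e.\ $t$, and its sum lies in $L^1_{loc}([0,\tau);\cX)$. The partial sums equal $\cA\int_{2^{-N-1}}^{\infty}\cT(r)f(t-r)\ud r$. Since $\cA$ is closed, $Uf(t)\in D(\cA)$ and $\cA Uf(t)=\sum_kv_k(t)$ for a.e.\ $t$. Hence $Uf$ is a strong solution. Each $K_n$ is a continuous seminorm on $\cX$, so \eqref{KJ} and \eqref{dom} yield $K_n(\cA Uf(t))\lesssim(\Omega h(t))_n$. Now \eqref{est} follows from \eqref{hbound} and $u'=f-\cA u$.

\smallskip
(ii)$\Rightarrow$(iii). We first construct a test vector and a test functional for each scale. Let $n\in\Lambda$ and choose $t=t_n\in[2^{-n},2^{1-n}]$ with $\|\cT(t)-\cT(2t)\|>\frac18$. Integrating the derivatives of $\cT$ over $[t,2t]$ and of $\cA\cT$ over $[t,Lt]$, where $L>1$, gives
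\[
\tfrac18<M_0\|t\cA\cT(t)\|\le M_0\bigl(M_1/L+LM_0\|t^2\cA^2\cT(t)\|\bigr).
\]
With $L=16M_0M_1$ we find $c>0$, independent of $n$, and unit vectors $\xi_n\in\cX$, $\xi_n^*\in\cX^*$ such that $\xi_n^*(t_n^2\cA^2\cT(t_n)\xi_n)$ is real and at least $c$. Put
\[
x_n:=\cT(t_n/2)\xi_n,\qquad x_n^*(y):=\xi_n^*\bigl(t_n\cA\cT(t_n/2)y\bigr).
\]
Then, uniformly in $n$ and by \eqref{semi},
\begin{equation}\label{test}
J_n(x_n)\lesssim1,\qquad|x_n^*(y)|\lesssim K_n(y)\quad(y\in\cX).
\end{equation}
The function
\[
\kappa_n(r):=x_n^*(\cA\cT(r)x_n)=\xi_n^*\bigl(t_n\cA^2\cT(t_n+r)\xi_n\bigr)
\]
satisfies $\kappa_n(0)\ge c2^{n-1}$ and $|\kappa_n'|\le M_34^n$. Hence there is $l\in\N$, independent of $n$, with
\begin{equation}\label{kappa}
\operatorname{Re}\kappa_n(r)\ge c2^{n-2}\qquad\textrm{for }0\le r\le2^{-n-l}.
\end{equation}

Fix a finite set $G\subset\Lambda$, and let $Q:=[0,2^{-l-\min G})\subset[0,\tau)$. Let $\phi_n\ge0$, $n\in G$, be bounded measurable functions supported in $Q$. Denote by $R_n(t)$ the dyadic interval of length $2^{-n-l}$ containing $t$. Take independent random signs $\varepsilon_R$, indexed by the finitely many intervals $R_n(t)$ with $n\in G$ and $t\in Q$. For $s,t\in Q$ and $n\in G$ put
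\[
f^\varepsilon(s):=\sum_{m\in G}\varepsilon_{R_m(s)}\phi_m(s)x_m,\qquad\gamma^\varepsilon_n(t):=\varepsilon_{R_n(t)}\,x_n^*\bigl(\cA Uf^\varepsilon(t)\bigr),
\]
and let $f^\varepsilon$ vanish outside $Q$. By \eqref{KJ} and \eqref{test},
\[
[f^\varepsilon(s)]_E\lesssim\|\Omega\phi(s)\|_E\lesssim\|\phi(s)\|_E,\qquad\|\gamma^\varepsilon(t)\|_E\lesssim[\cA Uf^\varepsilon(t)]_E .
\]
So (ii) gives $\|\gamma^\varepsilon\|_{L^p(Q;E)}\lesssim\|\phi\|_{L^p(Q;E)}$ for every choice of signs. The same bound holds for the mean of $\gamma^\varepsilon$ over the signs. The mean of $\varepsilon_{R_n(t)}\varepsilon_{R_m(s)}$ is $1$ if $m=n$ and $s\in R_n(t)$, and $0$ otherwise. Therefore
\[
\E\gamma_n^\varepsilon(t)=\int_{R_n(t)\cap[0,t]}\kappa_n(t-s)\phi_n(s)\ud s .
\]
Taking real parts and using \eqref{kappa}, we obtain
\[
\Bigl\|\Bigl(2^{n+l}\int_{R_n(\cdot)\cap[0,\,\cdot\,]}\phi_n(s)\ud s\Bigr)_{n\in G}\Bigr\|_{L^p(Q;E)}\lesssim\|\phi\|_{L^p(Q;E)},
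\]
with a constant independent of $G$. The reflection of $Q$ about its midpoint permutes the dyadic subintervals, up to endpoints. So the same estimate holds for the integrals over $R_n(t)\cap[t,\infty)$. Adding the two estimates gives $\|(\D_{n+l}\phi_n)_n\|_{L^p(Q;E)}\lesssim\|\phi\|_{L^p(Q;E)}$. The line is a disjoint union of translates of $Q$, on each of which the operators $\D_{n+l}$ act separately. This proves $\St p$.
\end{proof}

\subsection{The maximal regularity in interpolation spaces}

For $f\in L^1_{loc}([0,\infty);\cX)$, extended by zero to negative times, let
\[
Wf(t):=\int_1^\infty\cA\cT(r)f(t-r)\ud r .
\]

\begin{theorem}\label{thm mr}
Let $E$ be an admissible sequence lattice over $\N$, and let $X$ be a Banach space with
\[
K_E^\circ(\cX,D_\cA)\hookrightarrow X\hookrightarrow K_E(\cX,D_\cA).
\]
Denote by $A$ the part of $\cA$ in $X$. Let $\Lambda:=\Lambda(\cA)\cap\N$ and $p\in[1,\infty]$. Then the following assertions hold.
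\begin{itemize}
\item[(i)] The operator $A$ has $L^p$-m.r.\ on finite intervals if and only if $E_\Lambda$ satisfies $\St p$. That is, the exact condition is $E_\Lambda=\ell^1(\omega)$ for $p=1$, $\fs(E_\Lambda)<\infty$ for $1<p<\infty$, and $E_\Lambda=\ell^\infty(\omega)$ for $p=\infty$.
\item[(ii)] The operator $A$ has $L^p$-m.r.\ on $\R_+$ if and only if $E_\Lambda$ satisfies $\St p$ and $W$ is bounded on $L^p(\R_+;\cX)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We work in the setting (inh). We have $[x]_E\lesssim\|x\|_X$ on $X$, and the two norms are equivalent on $D(\cA)$. So $L^p$-m.r.\ on $(0,1)$ implies assertion (ii) of Theorem \ref{thm est}, and hence $\St p$.

Conversely, assume $\St p$ and let $f\in L^p(0,1;X)$. By Theorem \ref{thm est}, $u=Uf$ is a strong solution in $\cX$. We claim that $u'\in L^p(0,1;K_E^\circ)$. For $f=\chi_{(s,1)}x$ we have $u'(t)=\chi_{(s,1)}(t)\cT(t-s)x$, which is continuous on $(s,1)$ with values in $D_\cA$. With \eqref{est} this proves the claim for step functions. For $p<\infty$ these are dense, and the claim follows from \eqref{est}. For $p=\infty$, the lattice $E_\Lambda$ satisfies $\St2$ by Proposition \ref{prop stein}(ii). So $u'$ is strongly measurable in $K_E^\circ$, and it is bounded by \eqref{est}.

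It follows that $u\in W^{1,p}(0,1;X)$ and $\cA u=f-u'\in L^p(0,1;X)$. Thus $A$ has $L^p$-m.r.\ on $(0,1)$. The explicit conditions come from Proposition \ref{prop stein}.

(ii) By (i), we may assume that $A$ has $L^p$-m.r.\ on finite intervals. For $r\ge1$ the operators $\cA\cT(r)$ are uniformly bounded from $\cX$ to $D_\cA$. So $W$, and with it $AU-W$, is bounded on $L^p(0,2;X)$. The operator
\[
(AU-W)f(t)=\cA\int_0^1\cT(r)f(t-r)\ud r
\]
commutes with translations and uses only the values of $f$ on $(t-1,t)$. Hence
\[
\|(AU-W)f\|_{L^p(i,i+1;X)}\lesssim\|f\|_{L^p(i-1,i+1;X)},\qquad i\in\N,
\]
and $AU-W$ is bounded on $L^p(\R_+;X)$. Therefore $A$ has $L^p$-m.r.\ on $\R_+$ if and only if $W$ is bounded on $L^p(\R_+;X)$.

It remains to replace $X$ by $\cX$. The kernels of $\cA W$ and of $W(1-\cT(1))$ have norm at most $M_2r^{-2}$, $r\ge1$. So both operators are bounded on $L^p(\R_+;\cX)$. If $W$ is bounded on $L^p(\R_+;\cX)$, it therefore maps this space boundedly into $L^p(\R_+;D_\cA)$, and it is bounded on $L^p(\R_+;X)$. If $W$ is bounded on $L^p(\R_+;X)$, then $W\cT(1)$ is bounded on $L^p(\R_+;\cX)$, because $\cT(1)$ maps $\cX$ into $X$. Hence so is $W$.
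\end{proof}

\begin{remark}
(a) By Lemma \ref{lem weights}, Theorem \ref{thm mr}(i) contains the maximal regularity on finite intervals in \cite[Theorems 3.1 and 3.3]{KMS}. By \cite[Lemma 3.9(ii)]{KMS} and the proof of Lemma \ref{lem weights}, the homogeneous seminorms used there are equivalent to $[\cdot]_E$ for a weighted $\ell^1$ or $\ell^\infty$ space $E$ over $\ZZ$. So Theorem \ref{thm est} contains the homogeneous estimates for $u'$ and $\cA u$ with zero initial value.

(b) The operator $W$ is bounded if $0\in\rho(\cA)$, since $\cT$ then decays exponentially. For $p=1$ it is bounded if and only if $\int_1^\infty\|\cA\cT(r)x\|\ud r\lesssim\|x\|$ on $\cX$. One direction is Fubini's theorem, and the other follows by testing on $\delta^{-1}\chi_{(0,\delta)}x$ with $\delta\to0$. This is the large-time part of the condition of Kalton and Portal \cite{KP08}, taken in $\cX$ rather than in $X$.
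\end{remark}

\section{The converse for general interpolation functors}

Let $F$ be an arbitrary interpolation functor on Banach couples. For two fixed couples $\xo,\vec Y$, the closed graph theorem gives a constant $C$ such that
\begin{equation}\label{functor}
\|S\|_{F(\xo)\to F(\vec Y)}\le C\max_{i=0,1}\|S\|_{X_i\to Y_i}
\end{equation}
for all operators $S\colon\xo\to\vec Y$. We say that $F$ is \emph{of real type with parameter $E$} if $E$ is an admissible sequence lattice over $\N$ and
\[
K_E^\circ(\xo)\hookrightarrow F(\xo)\hookrightarrow K_E(\xo)\qquad\textrm{for every ordered couple }\xo .
\]

Our test operator acts on $\cZ:=C([0,1];\ell^1(\N))$ by
\[
(\cB z)(\xi):=(2^nz_n(\xi))_{n\in\N},\qquad D(\cB):=C([0,1];\ell^1(2^n)).
\]
The operator $-\cB$ generates the bounded analytic $C_0$-semigroup of multiplication by $(e^{-2^nt})_n$. Every $2^n$ is an eigenvalue of $\cB$, so $\Lambda(\cB)\supset\N\setminus\{0\}$ by \eqref{spec}.

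\begin{proposition}\label{prop rigid}
Let $Z:=F(\cZ,D_\cB)$, and let $U$ be the solution operator of $\cB$. If $Uf\in W^{1,1}(0,1;Z)$ for every $f\in C([0,1];Z)$, then $F$ is of real type.
\end{proposition}

\begin{proof}
Let $\vec\ell^{\,q}:=(\ell^q,\ell^q(2^n))$ for $q=1,\infty$. For finitely supported $a$ put
\[
\|a\|_E:=\sup\bigl\{\|b\|_{F(\vec\ell^{\,\infty})}:|b|\le|a|\bigr\}.
\]
This defines a sequence lattice $E$ over $\N$. Applying \eqref{functor} to diagonal operators shows that $\|a\|_E\simeq\|a\|_{F(\vec\ell^{\,\infty})}$ for finitely supported $a$. The main point is the inequality
\begin{equation}\label{key}
\|a\|_{F(\vec\ell^{\,1})}\lesssim\|a\|_{F(\vec\ell^{\,\infty})}\qquad\textrm{for all finitely supported }a .
\end{equation}

To prove it, note that the closed graph theorem gives $\|(Uf)'\|_{L^1(0,1;Z)}\lesssim\|f\|_{C([0,1];Z)}$. Fix a non-zero continuous function $\eta\colon\R\to[0,1]$ supported in $[\frac14,\frac12]$. Let $a$ be supported in $\{0,\dots,N\}$. For $s,t\in[0,1]$ define
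\[
(S_sb)(\xi):=\sum_{n=0}^Nb_n\,\eta(2^n(\xi-s))\,e_n,\qquad R_tz:=z(t).
\]
For each $\xi$ at most one term of the sum is non-zero. Hence the operators $S_s\colon\vec\ell^{\,\infty}\to(\cZ,D_\cB)$ are bounded uniformly in $s$ and $N$. The operators $R_t\colon(\cZ,D_\cB)\to\vec\ell^{\,1}$ are contractions. The function $f(s):=S_sa$ is continuous with values in $D_\cB$, and $\|f(s)\|_Z\lesssim\|a\|_{F(\vec\ell^{\,\infty})}$ by \eqref{functor}. For $t\ge\frac12$ and all $n$,
\[
\bigl(R_t\cB Uf(t)\bigr)_n=a_n\int_0^t2^ne^{-2^n(t-s)}\eta(2^n(t-s))\ud s=a_n\int_0^\infty e^{-r}\eta(r)\ud r .
\]
Thus $R_t\cB Uf(t)$ is a fixed positive multiple of $a$, and \eqref{functor} gives $\|a\|_{F(\vec\ell^{\,1})}\lesssim\|\cB Uf(t)\|_Z$. Integrating over $t\in[\frac12,1]$ and using $\cB Uf=f-(Uf)'$ proves \eqref{key}.

The rest of the proof rests on the extremal properties of the $K$- and $J$-methods; cf.\ \cite{BK91}. Let $\xo$ be an ordered couple and $x\in F(\xo)$. By the Hahn--Banach theorem there are functionals $\lambda_n$ on $X_0$ with $|\lambda_n|\le K_n$ and $\lambda_n(x)=K_n(x)$. For each $N$, the map $y\mapsto\sum_{n\le N}\lambda_n(y)e_n$ is a contraction from $\xo$ to $\vec\ell^{\,\infty}$. By \eqref{functor},
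\begin{equation}\label{Kside}
\|(K_n(x))_n\|_E\lesssim\|x\|_{F(\xo)} .
\end{equation}
For $\xo=\vec\ell^{\,1}$ one has $K_n(a)=(\Omega|a|)_n$. So \eqref{Kside} and \eqref{key} show that $E$ is admissible. Moreover, \eqref{Kside} says that $F(\xo)\hookrightarrow K_E(\xo)$.

Next let $u_0,\dots,u_N\in X_1$. The map $b\mapsto\sum_{n\le N}b_nu_n/J_n(u_n)$, with zero vectors omitted, is a contraction from $\vec\ell^{\,1}$ to $\xo$. By \eqref{functor} and \eqref{key},
\begin{equation}\label{Jside}
\Bigl\|\sum_{n\le N}u_n\Bigr\|_{F(\xo)}\lesssim\Bigl\|\sum_{n\le N}J_n(u_n)e_n\Bigr\|_E .
\end{equation}
Let $x\in X_1$ and use the decompositions \eqref{decomp}. Put $u_0:=z_0$ and $u_n:=z_n-z_{n-1}=y_{n-1}-y_n$ for $n\ge1$. Then $J_n(u_n)\lesssim K_n(x)$, where for $n=0$ we use $X_1\hookrightarrow X_0$. So \eqref{Jside} gives $\|z_N\|_{F(\xo)}\lesssim\|x\|_{K_E}$. Since $K_N(x)\le2^{-N}\|x\|_{X_1}$, we also have $J_N(y_N)\le3\cdot2^{-N}\|x\|_{X_1}$. By \eqref{Jside} and Lemma \ref{lem shifts}(i),
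\[
\|y_N\|_{F(\xo)}\lesssim2^{-N}\omega_N\|x\|_{X_1}\to0\qquad\textrm{as }N\to\infty .
\]
Hence $\|x\|_{F(\xo)}\lesssim\|x\|_{K_E}$ for $x\in X_1$. By completeness, $K_E^\circ(\xo)\hookrightarrow F(\xo)$.
\end{proof}

\begin{theorem}\label{thm functors}
Let $F$ be an interpolation functor and let $p\in[1,\infty]$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] For every generator $-\cA$ of a bounded analytic semigroup on a Banach space $\cX$, the part of $\cA$ in $F(\cX,D_\cA)$ has $L^p$-m.r.\ on finite intervals.
\item[(ii)] The part of $\cB$ in $F(\cZ,D_\cB)$ has $L^p$-m.r.\ on $(0,1)$.
\item[(iii)] The functor $F$ is of real type with a parameter $E$ satisfying $\St p$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (ii) is a special case of (i). Assume (ii). By Proposition \ref{prop rigid}, $F$ is of real type with some parameter $E$. By Theorem \ref{thm mr}(i), the lattice $E_{\N\setminus\{0\}}$ satisfies $\St p$, and hence so does $E$. Finally, (iii) implies (i) by Theorem \ref{thm mr}(i), because $\St p$ passes to every $E_\Lambda$.
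\end{proof}

\begin{corollary}\label{cor endpoints}
Assertion {\rm(i)} of Theorem $\ref{thm functors}$ holds
\begin{itemize}
\item[(i)] for $p=1$ if and only if $F=K_{L^1_w}$ on ordered couples, for some $w$ satisfying \eqref{weight};
\item[(ii)] for $p=\infty$ if and only if $K^\circ_{L^\infty_w}\hookrightarrow F\hookrightarrow K_{L^\infty_w}$ on ordered couples, for some $w$ such that $1/w$ satisfies \eqref{weight};
\item[(iii)] for one, equivalently for all, $p\in(1,\infty)$ if and only if $F$ is of real type with a parameter $E$ such that $\fs(E)<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm functors} with Proposition \ref{prop stein} and Lemmas \ref{lem shifts}(ii) and \ref{lem weights}.
\end{proof}

\section{Illustrative examples}

We begin with a class of parameters that contains the classical ones. Let $\theta\in(0,1)$, and let $\Psi\colon[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous, with $\Psi(0)=0$ and $\Psi$ not identically $0$ or $\infty$ on $(0,\infty)$. Put
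\[
\rho(a):=\sum_{n\in\N}\Psi(2^{n\theta}|a_n|),\qquad\|a\|_E:=\inf\{\lambda>0:\rho(a/\lambda)\le1\}.
\]

\begin{corollary}
For every such $\Psi$ and every generator $-\cA$ of a bounded analytic semigroup, the part of $\cA$ in $K_E(\cX,D_\cA)$ has $L^p$-m.r.\ on finite intervals for all $p\in(1,\infty)$.
\end{corollary}

\begin{proof}
Since $\|\tau_j\|_{\cL(E)}\le2^{-j\theta}$, the lattice $E$ is admissible. If $\|(f_n)_n\|_E\le1$ almost surely, Jensen's inequality gives $\E\rho\bigl((\E(f_n|\cF_n))_n\bigr)\le\E\rho((f_n)_n)\le1$. As $\|a\|_E\le1+\rho(a)$, we get $\fs(E)\le2$. Now apply Theorem \ref{thm mr}(i).
\end{proof}

No growth condition on $\Psi$ is needed. The same conclusion holds for every admissible lattice with the UMD property, by Bourgain's version of Stein's inequality; see \cite[Proposition 3.4]{Qi12}.

\begin{remark}
(a) Let $\cA$ be densely defined and unbounded. Then $\Lambda(\cA)\cap\N$ is infinite, since otherwise Lemma \ref{lem gap} and \eqref{semi} would give $\|1-\cT(t)\|\lesssim t$ for $t\le1$. By Theorem \ref{thm mr}(i), the part of $\cA$ in $(\cX,D_\cA)_{\theta,q}$ has $L^1$-m.r.\ only for $q=1$ and $L^\infty$-m.r.\ only for $q=\infty$, whatever the space $\cX$.

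(b) For the complex method one has $[\vec\ell^{\,1}]_\theta=\ell^1(2^{n\theta})$ and $[\vec\ell^{\,\infty}]_\theta=c_0(2^{n\theta})$, so \eqref{key} fails. Hence there is a continuous $f\colon[0,1]\to Z=[\cZ,D_\cB]_\theta$ with $Uf\notin W^{1,1}(0,1;Z)$. In particular, the assumption of maximal regularity in $\cX$ cannot be dropped from \cite[Corollary 4.3]{KMS}.
\end{remark}

A sequence lattice which is $q$-convex and $q$-concave is a weighted $\ell^q$ space, and so has $\fs(E)<\infty$. The next result shows that any gap between the two exponents allows a counterexample, even for the Laplacian on a Hilbert space.

\begin{proposition}\label{prop qiu}
Let $1\le q<r\le\infty$. There is an admissible, $q$-convex and $r$-concave sequence lattice $E$ over $\N$ such that the part of $-\Delta$ in $K_E(L^2(\R^d),H^2(\R^d))$ does not have $L^p$-m.r.\ on $(0,1)$ for any $p\in[1,\infty]$.
\end{proposition}

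\begin{proof}
Let $\ell^q_2$ denote the two-dimensional $\ell^q$ space. Put $L_1:=\ell^q_2(\ell^r_2)$ and $L_{k+1}:=\ell^q_2(\ell^r_2(L_k))$. By \cite[Theorem 3.10]{Qi12}, there is $c>1$ such that $\fs(L_k)\ge c^k$ for a suitable enumeration of the canonical basis of $L_k$. Let $L$ be the $\ell^q$-sum of the $L_k$, with these bases listed one after another. It is a $q$-convex and $r$-concave sequence lattice over $\N$ with normalized unit vectors, and $\fs(L)=\infty$. Define
\[
\|a\|_E:=\Bigl\|\Bigl(\bigl\|(2^{n/2-|n-i^2|/4}a_n)_{n\in\N}\bigr\|_{\ell^q}\Bigr)_{i\in\N}\Bigr\|_L .
\]
Then $E$ is isometric to a sublattice of $L(\ell^q)$, so it is $q$-convex and $r$-concave. It is admissible because $\|\tau_j\|_{\cL(E)}\le2^{-j/2+|j|/4}$. If $a$ is supported on the squares and $b_i:=2^{i^2/2}a_{i^2}$, then
\[
\|b\|_L\le\|a\|_E\le\|b\|_L+\|b\|_{\ell^\infty}\sum_{i\ne k}2^{-|i^2-k^2|/4}\lesssim\|b\|_L ,
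\]
since $|i^2-k^2|\ge i+k$ for $i\ne k$. The constant $\fs$ is unchanged by a rescaling of the coordinates, so $\fs(E)=\infty$. By Proposition \ref{prop stein}(ii), $E$ fails $\St p$ for every $p$. As $\Lambda(-\Delta)=\ZZ$ by \eqref{spec}, Theorem \ref{thm mr}(i) completes the proof.
\end{proof}

We conclude with the answer to the question in \cite[Remark 3.4(c)]{KMS}.

\begin{corollary}
Let $\cA=-\Delta$ on $\cX=C_0(\R^d)$ and let $\theta\in(0,1)$. The part of $\cA$ in $(\cX,D_\cA)_{\theta,\infty}$ does not have $L^\infty$-m.r.\ on $\R_+$. The same holds for every space $X$ as in Theorem $\ref{thm mr}$.
\end{corollary}

\begin{proof}
Let $k_r$ be the heat kernel. Choose $g\in C_c(\R^d)$ with $\|g\|_\infty=1$ and $c:=\int g\,\Delta k_1\ne0$. By scaling, $\int g(y/\sqrt r)\Delta k_r(y)\ud y=c/r$. For $t_0>1$ let $f(s):=g(\cdot/\sqrt{t_0-s})$ if $0<s<t_0-1$, and $f(s):=0$ otherwise. Then $\|f\|_{L^\infty(\R_+;\cX)}=1$, the function $Wf$ is continuous, and
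\[
(Wf(t_0))(0)=-\int_1^{t_0}\frac cr\ud r=-c\log t_0 .
\]
Hence $W$ is unbounded on $L^\infty(\R_+;\cX)$, and Theorem \ref{thm mr}(ii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba80} J.-B. Baillon, \emph{Caract\`ere born\'e de certains g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de Banach}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A757--A760.

\bibitem{BEM03} M. Berkani, J. Esterle, and A. Mokhtari, \emph{Distance entre puissances d'une unit\'e approch\'ee born\'ee}, J. London Math. Soc. (2) \textbf{67} (2003), 461--480.

\bibitem{BK91} Yu. A. Brudnyi and N. Ya. Krugljak, \emph{Interpolation functors and interpolation spaces. Vol. I}, North-Holland, Amsterdam, 1991.

\bibitem{DG75} G. Da Prato and P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. (9) \textbf{54} (1975), 305--387.

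\bibitem{DG79} G. Da Prato and P. Grisvard, \emph{\'Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 329--396.

\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha, and P. Tolksdorf, \emph{Free boundary problems via Da Prato--Grisvard theory}, arXiv:2011.07918.

\bibitem{Do00} G. Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations \textbf{5} (2000), 293--322.

\bibitem{EM02} J. Esterle and A. Mokhtari, \emph{Distance entre \'el\'ements d'un semi-groupe dans une alg\`ebre de Banach}, J. Funct. Anal. \textbf{195} (2002), 167--189.

\bibitem{GD95} S. Guerre-Delabri\`ere, \emph{$L_p$-regularity of the Cauchy problem and the geometry of Banach spaces}, Illinois J. Math. \textbf{39} (1995), 556--566.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach spaces. Vol. III}, Springer, Cham, 2023.

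\bibitem{KK10} N. J. Kalton and T. Kucherenko, \emph{Operators with an absolute functional calculus}, Math. Ann. \textbf{346} (2010), 259--306.

\bibitem{KP08} N. J. Kalton and P. Portal, \emph{Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators}, J. Aust. Math. Soc. \textbf{84} (2008), 345--365.

\bibitem{KMS} S. Kr\'ol, M. Masty{\l}o, and J. Sarnowski, \emph{Maximal regularity estimates for the abstract Cauchy problems}, arXiv:2502.16521.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar, and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266.

\bibitem{vN26} J. van Neerven, \emph{The vector-valued Stein inequality and dimension-free $R$-sectoriality}, arXiv:2611.12645.

\bibitem{Qi12} Y. Qiu, \emph{On the UMD constants for a class of iterated $L_p(L_q)$ spaces}, J. Funct. Anal. \textbf{263} (2012), 2409--2429. Numbering as in arXiv:1112.0739.

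\bibitem{St70} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
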